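# A short proof of the uniform energy bound for azimuthal modes of scalar waves on Kerr

Claude

*Autonomous unpublished manuscript*

## 1. The theorem and its context

Fix $|a|<M$ and put
$$r_\pm=M\pm\sqrt{M^2-a^2},\qquad \Delta=(r-r_+)(r-r_-),\qquad A=r^2+a^2 .$$
We use Boyer–Lindquist coordinates $(t,r,\theta,\varphi)$, and $\nabla$ denotes the gradient on the unit sphere. A wave with $\varphi$-dependence $e^{-ik\varphi}$ has energy density
$$\mathcal E=\Big(\frac{A^2}{\Delta}-a^2\sin^2\theta\Big)|\Phi_t|^2+\Delta|\Phi_r|^2+|\nabla\Phi|^2-\frac{a^2k^2}{\Delta}|\Phi|^2 .$$
Its integral is conserved, but $\mathcal E$ can be negative in the ergosphere.

**Theorem.** *Let $k\in\mathbb Z$. Let $\Box\Phi=0$, with Cauchy data at $t=0$ that lie in $C_0^\infty((r_+,\infty)\times S^2)$ and have $\varphi$-dependence $e^{-ik\varphi}$. Then for every $R>r_+$,*
$$\sup_{t\in\mathbb R}\int_R^\infty\!\!\int_{S^2}\big(r^2|\Phi_t|^2+r^2|\Phi_r|^2+|\nabla\Phi|^2\big)\,d\varphi\,d\cos\theta\,dr<\infty .$$

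Since $k^2|\Phi|^2\le|\nabla\Phi|^2$, a constant times this integrand dominates $|\mathcal E|$ on $r\ge R$. So the statement contains the main theorem of Finster and Smoller [FS, Theorem 1.1].

### Previous proofs

The proof in [FS] rests on the integral representation and local decay theorem of Finster, Kamran, Smoller and Yau [FKSY], which use Whiting's mode stability theorem [W]. It also needs spheroidal eigenvalue estimates, a functional calculus for an indefinite inner product, and uniform estimates for the radial ODE.

The best result I know is due to Dafermos, Rodnianski and Shlapentokh-Rothman [DRS]. It is stronger than the theorem above: it treats all $k$ together, bounds the energy by the initial energy, and gives integrated decay. Its proof uses separation of variables, frequency-dependent multipliers adapted to trapping, a continuity argument in $a$, and quantitative mode stability on the real axis [S].

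### What is new

The contribution is a short, self-contained proof for all $|a|<M$ and all $k$. It has three steps.

1. The energy is bounded by the $L^2$ norm of the wave on the horizon and a weighted $L^2$ norm in space.
2. The horizon norm is finite. The reason is that integrals of the wave along straight lines in outgoing coordinates solve an equation with positive energy.
3. A Volterra iteration from the horizon bounds a smoothed version of the wave. The smoothing error is a small multiple of the energy and is absorbed.

The proof uses no separation of variables, spectral representation, analysis of trapping, or continuity argument. It assumes neither mode stability nor decay. Beyond elementary analysis, its only inputs are well-posedness of the wave equation, Stirling's formula and the Paley–Wiener theorem.

### Borrowed ideas

Step 1 uses the red-shift multiplier of Dafermos and Rodnianski [DR]. The transform in Step 2 is a time-domain form of Whiting's [W], and recovering the horizon amplitude from its asymptotics is an idea from [S]. I also recall that Petersen and Vasy interpret Whiting's transform as a Fourier transform, and that He and Klainerman use a physical-space version to control horizon fluxes in Morawetz estimates. I claim no priority for the transform. Step 3 adapts Holmgren's method of testing against analytic functions. All attributions are from memory.

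## 2. Set-up

If $k=0$, then $\mathcal E\ge r^2|\Phi_t|^2+\Delta|\Phi_r|^2+|\nabla\Phi|^2$, and energy conservation proves the theorem. So let $m=-k\ne0$. By the isometry $(t,\varphi)\mapsto(-t,-\varphi)$, it suffices to treat $t\ge0$.

Our radial variable is $x=r-r_+$. With $\gamma=r_+-r_->0$ and $A_+=r_+^2+a^2$,
$$\Delta=x^2+\gamma x,\qquad A=x^2+2r_+x+A_+ .$$
Functions take values in $L^2(S^2)$. We write $\|\cdot\|$ for its norm and $\langle\cdot,\cdot\rangle$ for the **real part** of its inner product. Thus $\langle i\xi,\xi\rangle=0$. Since $m\neq0$, our functions satisfy
$$\|\xi\|\le\|\nabla\xi\|. \tag{1}$$
Constants $C,c>0$ may depend on $M,a,m,R$ and the solution, but never on time.

The wave equation is $P\Phi=0$, where
$$P=\partial_x\Delta\partial_x-\Delta^{-1}X^2+Q,\qquad X=A\partial_t+iam,\qquad Q=a^2\sin^2\theta\,\partial_t^2+2iam\,\partial_t+\Delta_{S^2}.$$

### Ingoing and outgoing coordinates

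Let $r_*'=A/\Delta$ and $r_\sharp'=am/\Delta$, and put $\alpha=2A_+/\gamma$ and $\nu=2am/\gamma$. The functions $2r_*'-\alpha/x$ and $2r_\sharp'-\nu/x$ are bounded. We may therefore normalize so that
$$2r_*=\alpha\log x+O(x),\qquad 2r_\sharp=\nu\log x+O(x)\qquad\text{for all }x>0. \tag{2}$$
In ingoing and outgoing Kerr coordinates, $\Phi$ becomes $\psi(v,x)$ and $\eta(u,x)$ respectively, where
$$\Phi(t,x)=e^{ir_\sharp}\psi(t+r_*,x)=e^{-ir_\sharp}\eta(t-r_*,x). \tag{3}$$
These substitutions replace $\partial_x$ by $\partial_x\pm X/\Delta$. They turn $P$ into
$$P_\pm=\partial_x\Delta\partial_x\pm(X\partial_x+\partial_xX)+Q, \tag{4}$$
with $\partial_t$ read as $\partial_v$ in $P_+$ and as $\partial_u$ in $P_-$.

### Cutting off the past

On a globally hyperbolic spacetime, smooth compactly supported Cauchy data give a unique smooth wave, supported in the causal future and past of the data [BGP, Theorem 3.2.11]. Apply this to the Kruskal extension of Kerr across $r=r_+$, extending the data by zero. It shows that $\psi$ is smooth up to the future horizon $x=0$.

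Causal curves in the exterior satisfy $|dx/dt|\le\Delta/\sqrt{A^2-a^2\Delta}$. Moreover,
$$0\le r_*'-\frac{\sqrt{A^2-a^2\Delta}}{\Delta}\le \frac{a^2}{A},$$
and the right side is integrable. Hence $\Phi$ is supported in $|r_*|\le|t|+C$.

Multiply $\Phi$ by a smooth function of $t$ that is $0$ for $t\le0$ and $1$ for $t\ge1$, and then translate time. It suffices to bound the resulting function, which we again call $\Phi$. It has these properties:

* $\Phi$ is supported in $t\ge|r_*|$, that is, in $\{u\ge0,\ v\ge0\}$.
* $P_+\psi=F_+$ and $P_-\eta=F_-$, with $F_\pm$ smooth and compactly supported in $\mathbb R\times\{x>0\}$.
* $\psi$ is smooth on $x\ge0$.

The time derivatives of $\Phi$ have the same properties. We denote the horizon trace by
$$h(v)=\psi(v,0).$$

### Energies

Choose a smooth function $f$ on $[0,\infty)$ with $1\le f'\le A/\Delta$ and with $f=r_*$ for $r\ge R$. The slice $\Sigma_s=\{v=s+f(x)\}$ agrees with $\{t=s\}$ for $r\ge R$. The derivative along it is $D=\partial_x+f'\partial_v$. Define
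$$E(s)=\int_{\Sigma_s}\big(r^2\|\psi_v\|^2+r^2\|D\psi\|^2+\|\nabla\psi\|^2\big)dx,\qquad E^*(s)=\sup_{s'\le s}E(s'),$$
$$N(s)=\int_{\Sigma_s}r^{-2}\|\psi\|^2dx,\qquad H(s)=\|h(s+f(0))\|^2 .$$
These are finite, because $\psi$ has compact support on $\Sigma_s$, locally uniformly in $s$, and vanishes there for $s\ll0$. By (1) and (3), **it suffices to prove that $E$ is bounded.**

On $\Sigma_s$ we have $\|\psi\|\le\int_{\Sigma_s}\|D\psi\|\,dx\le CE^{1/2}$. Together with (1), this gives
$$\sup_{\Sigma_s}\|\psi\|^2+H+N+|N'|\le CE. \tag{5}$$
Fix $s_0$ such that $F_+=0$ on $\Sigma_s$ for all $s\ge s_0$.

## 3. The energy inequality

**Lemma 1.** *For $s_0\le s_1\le s_2$,*
$$\sup_{[s_1,s_2]}E\le C\Big(E(s_1)+\int_{s_1}^{s_2}H\,ds+\sup_{[s_1,s_2]}N\Big).$$

*Proof.* For densities $e,j$ vanishing at large $x$, the relation $D=\partial_x+f'\partial_v$ gives
$$\frac d{ds}\int_{\Sigma_s}(e+f'j)\,dx=-j|_{x=0}+\int_{\Sigma_s}(\partial_ve-\partial_xj)\,dx. \tag{6}$$
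Let $E_0$ be defined like $E$, with $\Delta\|D\psi\|^2$ in place of $r^2\|D\psi\|^2$.

*The conserved energy.* Pairing $P_+\psi=0$ with $2\psi_v$ gives $\partial_ve_1=\partial_xj_1$, where
$$e_1=\Delta\|\psi_x\|^2+2\langle iam\psi,\psi_x\rangle-\|a\sin\theta\,\psi_v\|^2+\|\nabla\psi\|^2,$$
$$j_1=2\langle\Delta\psi_x+A\psi_v+iam\psi,\psi_v\rangle .$$
On the horizon, $-j_1=-2A_+\|h'\|^2-2\langle iamh,h'\rangle\le C\|h\|^2$. On the slices,
$$e_1+f'j_1=\Delta\|D\psi\|^2+(2Af'-\Delta f'^2)\|\psi_v\|^2-\|a\sin\theta\,\psi_v\|^2+\|\nabla\psi\|^2+2\langle iam\psi,D\psi\rangle .$$
Since $A\le2Af'-\Delta f'^2\le Cr^2$, the integral of this expression lies between $E_0-C\sqrt{NE}$ and $CE$. So (6) gives, for $s\ge s_1$,
$$E_0(s)\le C\Big(E(s_1)+\int_{s_1}^sH+\sqrt{N(s)E(s)}\Big). \tag{7}$$

*The red-shift.* Pairing $P_+\psi=0$ with $2\psi_x$ gives
$$\partial_ve_2-\partial_xj_2=-\Delta'\|\psi_x\|^2-4\langle(r+iam)\psi_v,\psi_x\rangle,$$
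where
$$e_2=2A\|\psi_x\|^2+2\langle a^2\sin^2\theta\,\psi_v,\psi_x\rangle,\qquad j_2=\|a\sin\theta\,\psi_v\|^2+\|\nabla\psi\|^2-\Delta\|\psi_x\|^2 .$$
Take a smooth, compactly supported $\chi(x)\ge0$ equal to $1$ near $x=0$, and set
$$Y=\int_{\Sigma_s}\chi\,(e_2+f'j_2)\,dx,\qquad Z=\int_{\Sigma_s}\chi\|\psi_x\|^2dx .$$
Using $1\le f'\le A/\Delta$ and completing a square, we get $e_2+f'j_2\ge r^2\|\psi_x\|^2$. Hence $cZ\le Y\le C(Z+E_0)$, and $Y+E_0$ is comparable to $E$.

Apply (6) to $(\chi e_2,\chi j_2)$. Since $j_2|_{x=0}\ge0$ and $\Delta'\ge\gamma$,
$$Y'\le-\tfrac\gamma2Z+CE_0\le-cY+CE_0 .$$
It follows that $\sup_{[s_1,s_2]}E\le CE(s_1)+C\sup_{[s_1,s_2]}E_0$. Insert (7) and absorb the factor $\sqrt E$ by Young's inequality. ∎

By (5), Lemma 1 implies $E(s_2)\le CE(s_1)+C\int_{s_1}^{s_2}E$. Gronwall's inequality gives
$$E^*(s+\sigma)\le Ce^{C\sigma}E^*(s)\qquad(s\ge s_0,\ \sigma\ge0). \tag{8}$$
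Applying (5) and (8) to $\Phi$, $\Phi_t$ and $\Phi_{tt}$, we obtain for each $L$
$$\|\psi\|+\|\psi_v\|+\|\psi_{vv}\|\le C_Le^{Cv}\qquad(0\le x\le L). \tag{9}$$
This crude bound justifies the Laplace transforms and Gaussian convolutions below.

## 4. The wave is square integrable on the horizon

**Lemma 2.** $\displaystyle\int_{\mathbb R}\|h(v)\|^2dv<\infty$.

*Proof.* **(a) The transform.** For smooth $\xi(u,x)$ supported in $\{u\ge0,\ u+2r_*\ge0\}$, define
$$\mathcal R\xi(\tau,z)=\int_0^\infty\xi(\tau-zx,x)\,dx,\qquad z\ge2 .$$
If $\tau\le T$, the integrand vanishes unless $zx\le T$ and $2r_*(x)\ge-T$. This confines $x$ to a compact subset of $(0,\infty)$ and $z$ to a bounded set. So $\mathcal R\xi$ is smooth, vanishes for $\tau\le0$, and vanishes for large $z$ when $\tau\le T$.

Differentiation under the integral and integration by parts give
$$\mathcal R\partial_u=\partial_\tau\mathcal R,\qquad \mathcal R\partial_x=z\partial_\tau\mathcal R,\qquad \mathcal R\,x=-\partial_z\partial_\tau^{-1}\mathcal R, \tag{10}$$
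where $\partial_\tau^{-1}=\int_0^\tau$. The terms of $P_-$ with $x$-dependent coefficients therefore transform as follows:
$$\begin{aligned}
\partial_xx^2\partial_x&\mapsto\partial_zz^2\partial_z, &\qquad (x^2\partial_x+\partial_xx^2)\partial_u&\mapsto2\partial_zz\partial_z,\\
\partial_xx\partial_x&\mapsto-(z^2\partial_z+z)\partial_\tau, & (x\partial_x+\partial_xx)\partial_u&\mapsto-(2z\partial_z+1)\partial_\tau .
\end{aligned}$$
Put $W=\mathcal R\eta$, $S=\mathcal RF_-$ and $b(z)=\frac\gamma2z^2-2r_+z$. Then $P_-\eta=F_-$ becomes
$$\begin{aligned}
\partial_z\big(z(z-2)W_z\big)+\Delta_{S^2}W&-(2A_+z-a^2\sin^2\theta)W_{\tau\tau}\\
&-(2b\partial_z+b')W_\tau-2iam(z-1)W_\tau=S .
\end{aligned}\tag{11}$$

**(b) A positive energy.** Define
$$\widetilde E(\tau)=\int_2^\infty\!\!\int_{S^2}\Big((2A_+z-a^2\sin^2\theta)|W_\tau|^2+z(z-2)|W_z|^2+|\nabla W|^2\Big).$$
By (1),
$$\widetilde E\ge\int_2^\infty\big(A_+z\|W_\tau\|^2+\|W\|^2\big)dz. \tag{12}$$
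Pair (11) with $2W_\tau$ and integrate over $z\ge2$. The term containing $iam$ drops out. Since $b(2)=-4M$, we get
$$\widetilde E'+8M\|W_\tau(\tau,2)\|^2=-2\int_2^\infty\langle S,W_\tau\rangle\,dz. \tag{13}$$

Because $F_-$ has compact support, $\|S\|\le C/z$, and $S$ vanishes unless $z\ge c(1+\tau)$. By (10), $S_\tau=z^{-1}\mathcal R(\partial_xF_-)$, so $\|S_\tau\|\le C/z^2$. Thus, for $\tau\ge0$,
$$\Big(\int_2^\infty\|S\|^2dz\Big)^{1/2}\le C,\qquad\Big(\int_2^\infty\|S_\tau\|^2dz\Big)^{1/2}\le C(1+\tau)^{-3/2}.$$
Integrate (13) over $[0,T]$, and integrate its right side by parts in $\tau$. By (12),
$$\widetilde E(T)\le C\widetilde E(T)^{1/2}+C\int_0^T(1+\tau)^{-3/2}\widetilde E(\tau)^{1/2}d\tau\le C\sup_{[0,T]}\widetilde E^{1/2}.$$
Hence $\widetilde E$ is bounded.

**(c) The limit $z\to\infty$.** By (3), $\eta(u,x)=e^{2ir_\sharp}\psi(u+2r_*,x)$. Fix $\sigma\in\mathbb R$, substitute $y=zx$, and use (2):
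$$z^{1+i\nu}W_\tau(\sigma+\alpha\log z,z)=\int_0^\infty y^{i\nu}e^{iO(y/z)}\,\psi_v\big(\sigma-y+\alpha\log y+O(y/z),\,y/z\big)\,dy .$$
Since $\psi=0$ for $v<0$, the integrand is supported in a fixed compact subset of $(0,\infty)$ for all large $z$. As $z\to\infty$, the integral therefore converges to
$$G(\sigma)=\int_0^\infty y^{i\nu}\,h'(\sigma-y+\alpha\log y)\,dy .$$
At fixed $\tau$, the substitution $z=e^{(\tau-\sigma)/\alpha}$ in (12) gives
$$\int_{-\infty}^{\tau-\alpha\log2}\|zW_\tau(\tau,z)\|^2d\sigma\le C\widetilde E(\tau)\le C.$$
Let $\tau\to\infty$. Fatou's lemma shows that $G\in L^2(\mathbb R;L^2(S^2))$. Also $G(\sigma)=0$ for $\sigma\ll0$, because $\alpha\log y-y$ is bounded above.

**(d) Recovering $h$.** Write $\hat h(\lambda)=\int e^{-\lambda v}h(v)\,dv$ and $\mu=\alpha\lambda+i\nu$. For large $\operatorname{Re}\lambda$, (9) and Fubini's theorem give
$$\hat G(\lambda)=\lambda\hat h(\lambda)\int_0^\infty y^\mu e^{-\lambda y}dy=\Theta(\lambda)\hat h(\lambda),\qquad\Theta(\lambda)=\Gamma(1+\mu)\,\lambda^{-\mu}.$$
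The function $\Theta$ is holomorphic on $\operatorname{Re}\lambda>0$. It is bounded away from zero on bounded subsets of this half-plane, because $\Gamma$ has no zeros and
$$|\lambda^{-\mu}|=\exp\big(-\alpha\operatorname{Re}\lambda\,\log|\lambda|+\operatorname{Im}\mu\,\arg\lambda\big).$$
As $|\lambda|\to\infty$ in the half-plane, we have uniformly $\Gamma(1+\mu)\sim\sqrt{2\pi\mu}\,(\mu/e)^\mu$ by Stirling's formula, and $(\mu/(\alpha\lambda))^\mu\to e^{i\nu}$. Hence
$$|\Theta(\lambda)|\sim\sqrt{2\pi|\mu|}\;(\alpha/e)^{\alpha\operatorname{Re}\lambda}.$$
We can thus choose $K>0$ such that $e^{-K\lambda}/\Theta(\lambda)$ is bounded on $\operatorname{Re}\lambda>0$ and $G$ vanishes on $(-\infty,-K)$.

The Paley–Wiener theorem says that the Laplace transforms of functions in $L^2((0,\infty);L^2(S^2))$ are exactly the holomorphic functions on $\operatorname{Re}\lambda>0$ whose $L^2$ norms on vertical lines are uniformly bounded. This class contains $e^{-K\lambda}\hat G$, so it contains $e^{-2K\lambda}\hat G/\Theta$. For large $\operatorname{Re}\lambda$, the latter function is the Laplace transform of $h(\cdot-2K)$. Uniqueness of Laplace transforms gives $h\in L^2$. ∎

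## 5. From the horizon outward

Let $\Pi_\ell$ be the orthogonal projection onto spherical harmonics of degree at most $\ell$. For an integer $L\ge1$, let $g(v)=\pi^{-1/2}Le^{-L^2v^2}$. Write $*$ for convolution in $v$.

**Lemma 3.** *For each $L$, the function $\|\Pi_L(g*\psi)(v,x)\|$ is bounded on $\mathbb R\times[0,L]$.*

*Proof.* In this proof, constants may depend on $L$.

**(a) A Volterra equation.** With $B=2r\partial_v+Q$, the equation $P_+\psi=F_+$ reads
$$(\partial_x+2r_*'\partial_v+2ir_\sharp')(\Delta\psi_x)=F_+-B\psi .$$
Integrate along the curves $v-2r_*=\text{const}$. As $x\to0$ they enter the region $v<0$, where $\psi=0$. A second integration, in $x$ at fixed $v$, gives
$$\psi=h+\mathcal K(F_+-B\psi), \tag{14}$$
where
$$\mathcal K\xi(v,x)=\int_0^x\frac{dy}{\Delta(y)}\int_0^ye^{2i(r_\sharp(y')-r_\sharp(y))}\,\xi\big(v-2r_*(y)+2r_*(y'),\,y'\big)\,dy' .$$
The operator $\mathcal K$ commutes with $\Pi_\ell$ and with convolution in $v$, and it evaluates $\xi$ only at times $\le v$. Since $\Delta(y)\ge\gamma y$, a bound $\|\xi(v,x)\|\le w(x)$ for $v\le V$ implies $\|\mathcal K\xi(v,x)\|\le\gamma^{-1}Iw(x)$ for $v\le V$. Here
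$$Iw(x)=\int_0^x\frac{dy}y\int_0^yw(y')\,dy',\qquad\text{so that}\qquad I^n1=\frac{x^n}{(n!)^2}.$$

**(b) A recursion.** Fix $V$. For integers $p\ge0$ and $0\le x\le L$, set
$$U_p(x)=\max_{0\le j\le2p}\ \sup_{v\le V}\big\|\Pi_{L+2p}(g^{(j)}*\psi)(v,x)\big\| .$$
For complex $\zeta$ we have $|g(v+\zeta)|\le Le^{L^2|\zeta|^2-v^2/2}$. Cauchy's estimate on the circle $|\zeta|=\sqrt{p+1}$ gives
$$|g^{(j)}(v)|\le\beta_p\,e^{-v^2/2}\quad(j\le2p),\qquad\text{where }\beta_p=C^{p+1}(p+1)^p .$$
By (9), $U_p\le C_V\beta_p$, with $C_V$ depending on $V$ but not on $p$. By Lemma 2 and the boundedness of $F_+$,
$$\|g^{(j)}*(h+\mathcal KF_+)\|\le C\beta_p\qquad\text{on }\mathbb R\times[0,L].$$

Multiplication by $\sin^2\theta$ changes the degree of a spherical harmonic by at most two, so $\Pi_\ell\sin^2\theta=\Pi_\ell\sin^2\theta\,\Pi_{\ell+2}$. Also, $\Delta_{S^2}\Pi_\ell$ has norm at most $\ell(\ell+1)$. Apply $\Pi_{L+2p}\,g^{(j)}*$ to (14), and move the $v$-derivatives in $B$ onto $g$. This yields
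$$U_p\le C\beta_p+C\,I\big[(p+1)^2U_p+U_{p+1}\big], \tag{15}$$
with $C$ independent of $p$ and $V$.

**(c) Iteration.** Start from $U_0$ and substitute (15) repeatedly. Each substitution either raises the index by one, or keeps the index $p$ at the cost of a factor $(p+1)^2$. There are $2^n$ sequences of $n$ such choices, and one ending at index $p$ costs at most $(p+1)^{2(n-p)}$. Hence, on $[0,L]$,
$$U_0\le\varepsilon_0+\dots+\varepsilon_{n-1}+C_V\,\varepsilon_n,\qquad\varepsilon_n=\frac{C^{n+1}}{(n!)^2}\max_{0\le p\le n}(p+1)^{2n-p},$$
with $C$ independent of $n$ and $V$.

For any $K>0$, the inequality $y^{2n}\le(2n)!\,e^y$ at $y=K(p+1)$ gives
$$(p+1)^{2n-p}\le\frac{(2n)!}{K^{2n}}\cdot\frac{e^{K(p+1)}}{(p+1)^p}\le C_K\Big(\frac4{K^2}\Big)^n(n!)^2 .$$
Taking $K$ large shows that $\varepsilon_n=O(2^{-n})$. Letting $n\to\infty$, we obtain $U_0\le\sum_n\varepsilon_n<\infty$. This bound does not depend on $V$. ∎

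## 6. Proof of the theorem

In this section $C$ is independent of $L$. Put $|\xi|_s^2=\int_{\Sigma_s}r^{-2}\|\xi\|^2dx$, so that $N(s)=|\psi|_s^2$. Let $\mathbf 1$ be the indicator function of $\{x\le L\}$, and split
$$\psi=(1-\mathbf 1\Pi_L)\psi+\mathbf 1\Pi_L(\psi-g*\psi)+\mathbf 1\Pi_L(g*\psi).$$
We estimate the three terms for $s\ge s_0$.

For $x>L$, (1) gives $r^{-1}\|\psi\|\le L^{-1}\|\nabla\psi\|$. For all $x$, we have $\|(1-\Pi_L)\psi\|\le L^{-1}\|\nabla\psi\|$. So the first term satisfies
$$|(1-\mathbf 1\Pi_L)\psi|_s\le CL^{-1}E(s)^{1/2}.$$

For the second term, use $\int g=1$, the bound $|\psi_v|_{s'}\le CE(s')^{1/2}$, and (8):
$$|\psi-g*\psi|_s\le C\int g(\sigma)\,|\sigma|\,E^*(s+|\sigma|)^{1/2}d\sigma\le CE^*(s)^{1/2}\int g(\sigma)\,|\sigma|\,e^{C|\sigma|}d\sigma\le\frac CL\,E^*(s)^{1/2}.$$

By Lemma 3, the third term has norm at most a constant $C_L$. Altogether,
$$N(s)\le CL^{-2}E^*(s)+C_L .$$

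Insert this into Lemma 1 with $s_1=s_0$, and bound $\int H$ by Lemma 2. We get
$$E^*(s)\le CL^{-2}E^*(s)+C_L\qquad(s\ge s_0).$$
Choose $L$ so that $CL^{-2}\le\frac12$. Since $E^*(s)$ is finite, $E^*(s)\le2C_L$ for all $s\ge s_0$. Thus $E$ is bounded, which proves the theorem. ∎

## References

Only [BGP] is used as an input to the proof.

* **[BGP]** C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, EMS, 2007.
* **[DR]** M. Dafermos, I. Rodnianski, *The red-shift effect and radiation decay on black hole spacetimes*, Comm. Pure Appl. Math. 62 (2009).
* **[DRS]** M. Dafermos, I. Rodnianski, Y. Shlapentokh-Rothman, *Decay for solutions of the wave equation on Kerr exterior spacetimes III: the full subextremal case $|a|<M$*, Ann. of Math. 183 (2016).
* **[FKSY]** F. Finster, N. Kamran, J. Smoller, S.-T. Yau, *Decay of solutions of the wave equation in the Kerr geometry*, Comm. Math. Phys. 264 (2006); erratum, 280 (2008).
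* **[FS]** F. Finster, J. Smoller, *A time independent energy estimate for outgoing scalar waves in the Kerr geometry*, arXiv, July 2007.
* **[S]** Y. Shlapentokh-Rothman, *Quantitative mode stability for the wave equation on the Kerr spacetime*, Ann. Henri Poincaré 16 (2015).
* **[W]** B. Whiting, *Mode stability of the Kerr black hole*, J. Math. Phys. 30 (1989).
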